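\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand\Z{{\mathbf Z}}
\newcommand\eps{\epsilon}
\newcommand\LL{{\mathcal L}}
\newcommand\EE{{\mathcal E}}
\newcommand\HH{{\mathcal H}}
\newcommand\GG{{\mathcal G}}
\newcommand\CC{{\mathcal C}}
\newcommand\bin{{\rm bin}}
\newcommand\sP{\#{\rm P}_1}
\newcommand\new[1]{{\bf #1}}

\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\newenvironment{demo}{\medbreak\noindent{\sc Proof:}}{\hfill$\square$\medbreak}
\newenvironment{demof}[1]{\medbreak\noindent{\sc Proof of #1:}}{\hfill$\square$\medbreak}
\newenvironment{remk}{\medbreak\noindent{\sl Remark.}}{\medbreak}

\title{The Entropies of Turing Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Jeandel's problem of finding the numbers which are topological
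entropies of Turing machines. With two tapes they are exactly the nonnegative
right-computable reals. With one tape, the positive entropies are the roots of
the equations $\sum c_ne^{-nh}=1$ in which $c_n$ is counted by a one-tape
machine in linear time, up to logarithmic factors in this time bound. In
particular $\pi$ is the entropy of a one-tape machine, and the complexity of
these entropies is that of the counting class $\sP$.
\end{abstract}

\section{Introduction}

Cristopher Moore \cite{Moore} observed in 1990 that a Turing machine, started in
any state on any infinite tape, is a close relative of the shift map. If the
head is held fixed and the tape moves, as in K\r{u}rka's model \cite{Kurka}, the
machine is a continuous map of a compact space and has a topological entropy.
For subshifts of finite type, Lind \cite{Lind} proved that the entropies are the
nonnegative rational multiples of the logarithms of Perron numbers. For
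machines, Delvenne and Blondel \cite{DB} showed that no algorithm approximates
the entropy when there are two tapes. Jeandel \cite{Jeandel} then found that
such an algorithm does exist for one tape.

Jeandel left open the problem of determining {\bf which numbers occur}, with one
tape and with two. As far as we know, no one-tape machine had been shown to have
an entropy outside Lind's list.

\medbreak

We solve this problem exactly for two tapes. For one tape we give a necessary
condition and a sufficient condition which differ only by logarithmic factors in
a time bound. We also obtain the following facts about one-tape machines:
\begin{itemize}
\item the growth rate $e^h$ can be transcendental, since $h=\pi$ occurs;
\item computing the digits of their entropies is exactly as hard as $\sP$;
\item if $h>0$, there are finitely many ergodic measures of maximal entropy.
\end{itemize}

\subsection{Definitions}

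A \new{one-tape machine} $M$ consists of a finite set of states $Q$, a finite
alphabet $A$, and a map which assigns to each $s\in Q\times A$ a new state
$q'(s)$, a letter $a'(s)$ to be written and a move $d(s)\in\{-1,0,1\}$. The tape
is indexed by $\Z$. There is no initial state and no halting state.

A finite \new{trace} is the sequence of pairs $x_t=(q_t,a_t)$ (state, scanned
letter) seen during finitely many steps, starting from some state and some tape.
The positions of the head satisfy $p_{t+1}=p_t+d(x_t)$, and we call step $t$ a
\new{visit} to cell $p_t$. Let $\LL(M,n)$ be the set of traces of length $n$.
The \new{entropy} of $M$ is
$$
 h(M):=\lim_{n\to\infty}\frac1n\log\#\LL(M,n),
$$
with natural logarithms. The \new{trace subshift} $\Sigma(M)\subset(Q\times A)^\Z$
consists of the sequences all of whose finite subwords are traces. For a machine
with several tapes, each with its own head, a trace records the state and all
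the scanned letters, and the definitions are the same.

We write $\HH$ for the set of {\sl positive} entropies of one-tape machines.

\medbreak

Let $\bin(n)$ be the binary expansion of $n\geq1$ and $\ell(n)$ its length. In
time bounds, $\log n$ stands for $\ell(n)$. A \new{verifier} is a deterministic
one-tape Turing machine in the ordinary sense, whose input is written at the
beginning of an otherwise blank half-infinite tape.

\begin{defi}
A sequence $(c_n)_{n\geq1}$ is \new{counted in time $t(n)$} if there are a
verifier $V$ and an integer $C$ such that:
\begin{itemize}
\item $c_n$ is the number of $y\in\{0,1\}^*$ for which $V$ accepts
$\bin(n)\diamond y$;
\item on each such accepted input, both $|y|$ and the running time are at most
$Ct(n)$.
\end{itemize}
We denote by $\EE(t(n))$ the set of $h>0$ such that
$$
 \sum_{n\geq1}c_ne^{-nh}=1
$$
for some sequence counted in time $t(n)$.
\end{defi}

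A real number is \new{right-computable} if it is the infimum of a computable
sequence of rationals. To \new{compute $m$ digits} of it is to produce a rational
within $2^{-m}$ of it. Valiant's class $\sP$ \cite{Valiant} consists of the
functions
\begin{equation}\label{eq-sharp}
 g(m)=\#\{y\in\{0,1\}^{p(m)}:R(m,y)\}\qquad(m\geq1),
\end{equation}
where $p$ is a polynomial and $R$ is decidable in time polynomial in $m$. For
these functions and for digits, polynomial time always means polynomial in $m$.

\subsection{Examples and relatives}

The sets $\EE(t(n))$ contain classical constants.

\begin{lem}\label{lem-pi}
$\pi\in\EE(\sqrt n)$.
\end{lem}

Another element of $\EE(\sqrt n)$ is obtained by taking for $c_n$ the parity of
the sum of the binary digits of $n$. Then $e^h$ is the Komornik--Loreti constant,
which is transcendental \cite{AC}. There are also elements which encode
arbitrary counting problems.

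\begin{lem}\label{lem-hard}
For every $g\in\sP$ there is $h\in\EE(\sqrt n)$ such that $g$ is computable in
polynomial time from the digits of $h$.
\end{lem}

The closest earlier work is Jeandel's \cite{Jeandel}. He organized the crossing
sequences of Hennie \cite{Hennie} into an infinite weighted graph and proved that
$h(M)$ is the supremum of the entropies of finite subgraphs. This gives
computability, but no rate of convergence. He also proved that the maximum speed
of the head is rational. We shall use a variant of his graph.

Since then, Gajardo, Ollinger and Torres-Avil\'es \cite{GOT} have proved that
$h(M)>0$ is undecidable. Guillon and Salo \cite{GS} have studied the possible
sublinear motions of the head. Bruera, Cardona, Miranda, Peralta-Salas and Salo
\cite{BCMPS} have given a sufficient condition for positive entropy, and a
universal machine of entropy zero. For multidimensional subshifts of finite type
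the analogous problem was solved by Hochman and Meyerovitch \cite{HM}, with the
answer that we find for two tapes.

\subsection{Basic properties}

\begin{lem}\label{lem-range}
A finite trace of a one-tape machine is determined by its length, its first
state and the list of the letters read at the first visits to the cells. Hence
at most $\#Q\cdot(\#A)^R$ traces of a given length visit at most $R$ cells.
\end{lem}

\begin{lem}\label{lem-top}
For any number of tapes, $h(M)$ is the topological entropy of the moving tape
map, and also that of $\Sigma(M)$. It is right-computable.
\end{lem}

For one tape, the first assertion is due to Oprocha \cite{Oprocha}.

\section{Main results}

\begin{theo}\label{theo-main}
The positive entropies of one-tape machines satisfy
$$
 \EE(n/\log^3n)\ \subset\ \HH\ \subset\ \EE(n\log n).
$$
\end{theo}

Since $e^\pi$ is transcendental \cite{Gelfond}, Lemma \ref{lem-pi} gives at once:

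\begin{coro}\label{coro-pi}
There is a one-tape machine with entropy $\pi$. This is not the entropy of any
subshift of finite type.
\end{coro}

\begin{theo}\label{theo-complexity}
\begin{enumerate}
\item For each one-tape machine $M$, one can compute $m$ digits of $h(M)$ in
polynomial time with an oracle in $\sP$, and in time $2^{O(\sqrt m)}$ without
oracle.
\item For each $g\in\sP$ there is a one-tape machine $M$ such that $g$ is
computable in polynomial time from the digits of $h(M)$.
\end{enumerate}
Thus all entropies of one-tape machines are computable in polynomial time if and
only if all functions in $\sP$ are.
\end{theo}

\begin{theo}\label{theo-two}
The entropies of two-tape machines are exactly the nonnegative right-computable
reals. In particular, some of them are not computable.
\end{theo}

Theorem \ref{theo-two} and the first inclusion of Theorem \ref{theo-main} are
proved by constructions. The restrictions on one-tape machines come from a
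structure theorem, for which we need some vocabulary.

Let $\GG$ be a countable oriented graph in which each edge $e$ has an integer
\new{duration} $\tau(e)\geq1$. Durations add along paths. A \new{component} is a
maximal strongly connected subgraph $\CC$ with at least one edge. Its entropy is
$$
 h(\CC):=\limsup_{n\to\infty}\frac1n\log\lambda_n(v),
$$
where $\lambda_n(v)$ is the number of loops of duration $n$ at a vertex $v$ of
$\CC$. It does not depend on $v$. Replace each edge $e$ by a chain of $\tau(e)$
edges $(e,0),\dots,(e,\tau(e)-1)$. The bi-infinite paths of the new graph form a
countable state \new{Markov shift}, denoted by $\Sigma(\GG)$.

\begin{theo}\label{theo-struc}
For every one-tape machine $M$ there are such a graph $\GG$, an invariant Borel
set $\Sigma_*\subset\Sigma(M)$ and a Borel injection
$\iota:\Sigma_*\to\Sigma(\GG)$ commuting with the shifts, such that:
\begin{enumerate}
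\item every ergodic measure of positive entropy on $\Sigma(M)$ is carried by
$\Sigma_*$;
\item every component has entropy at most $h(M)$;
\item for each $\eps>0$, only finitely many components have entropy above $\eps$;
\item let $v$ be a vertex of a component $\CC$ with $h(\CC)>0$, and let $c_n$ be
the number of first-return loops at $v$ of duration $n$. Then $F(z)=\sum c_nz^n$
has radius of convergence larger than $e^{-h(\CC)}$, and $F(e^{-h(\CC)})=1$.
\end{enumerate}
\end{theo}

\begin{coro}\label{coro-mme}
If a one-tape machine has positive entropy, its trace subshift has finitely many
ergodic measures of maximal entropy. Each of them is isomorphic to the product
of a Bernoulli shift and a finite cyclic permutation.
\end{coro}

\begin{remk}
Theorem \ref{theo-main} is not an exact description of $\HH$: a factor $\log^4n$
separates its two time bounds. Also, the algorithms of Theorem
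\ref{theo-complexity} use constants depending on $M$, whereas Jeandel's algorithm
takes $M$ as an input.
\end{remk}

\subsection*{Some questions}

\begin{itemize}
\item Is $\HH=\EE(t(n))$ for some function $t$?
\item Is $\log(3/2)$ in $\HH$?
\item Does Theorem \ref{theo-main} hold for reversible machines?
\end{itemize}

\subsection*{Outline of the paper}

Section \ref{sec-examples} contains the examples and the construction of one-tape
machines with prescribed entropy. The basic properties are checked in section
\ref{sec-basic}. We then define $\GG$ and $\iota$ (section \ref{sec-graph}), treat
the measures without drift (section \ref{sec-drift}) and show that $\GG$ has no
entropy at infinity (section \ref{sec-infty}). The one-tape theorems are deduced
in section \ref{sec-theos}. Two tapes are treated in the appendix.

\section{Construction of examples}\label{sec-examples}

\begin{demof}{Lemma \ref{lem-pi}}
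Let $\sigma_5(m)=\sum_{a|m}a^5$. The Eisenstein series
$$
 E_6(\omega)=1-504\sum_{m\geq1}\sigma_5(m)e^{2\pi im\omega}
$$
satisfies $E_6(-1/\omega)=\omega^6E_6(\omega)$ on the upper half-plane
\cite[Ch.~VII]{Serre}. Hence $E_6(i)=0$. This says that $\sum c_ne^{-n\pi}=1$,
where $c_{2m}=504\,\sigma_5(m)$ and $c_n=0$ for odd $n$.

Now $c_n$ is the number of tuples of positive integers $(j,a,b,x_1,\dots,x_5)$
with $j\leq504$, $2ab=n$ and $x_1,\dots,x_5\leq a$. Write $j$ with $9$ bits and
each other entry with $\ell(n)$ bits. The conditions are then checked on one tape
in time polynomial in $\ell(n)$.
\end{demof}

\begin{demof}{Lemma \ref{lem-hard}}
Let $g$ be given by (\ref{eq-sharp}). Put $n_m=(m+1)^D$, where $D$ is so large
that $n_m-n_{m-1}\geq p(m)+1$ for all $m\geq1$. Set $c_1=4$, $c_{n_m}=g(m)$ for
$m\geq1$, and $c_n=0$ otherwise. A verifier finds $m$ from $n$ in time polynomial
in $\ell(n)$. It then tests $R(m,y)$ in time $O(m^\kappa)$, with $\kappa$
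independent of $D$. If also $D\geq2\kappa$, the sequence is counted in time
$\sqrt n$.

For $j>m\geq0$ we have $n_j-n_m\geq p(j)+j-m$ and $g(j)\leq2^{p(j)}$. Therefore
$$
 \sum_{j>m}g(j)z^{n_j-n_m}\leq\sum_{j>m}4^{-(j-m)}=\frac13
 \qquad(0\leq z\leq1/4).
$$
So $\sum c_nz^n$ is continuous on $[0,1/4]$ and takes the value $1$ at some
$z_0\in(0,1/4]$. Let $h=-\log z_0$. For $m\geq1$,
$$
 z_0^{-n_m}\Bigl(1-4z_0-\sum_{1\leq j<m}g(j)z_0^{n_j}\Bigr)
 \in[\,g(m),\,g(m)+1/3\,].
$$
Once $g(1),\dots,g(m-1)$ are known, $O(n_m)$ digits of $h$ suffice to evaluate the
left side within $1/10$, in polynomial time. Rounding gives $g(m)$.
\end{demof}

\subsection*{Machines with prescribed entropy}

\begin{prop}\label{prop-real}
$\EE(n/\log^3n)\subset\HH$.
\end{prop}

The machine will pass over a succession of blocks, one block for each accepted
pair $(n,y)$, spending exactly $n$ steps on it. Time is kept by a counter which
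travels with the head, as in \cite{Hartmanis}. The difficulty is that entropy
also counts the meaningless computations which occur on malformed infinite tapes.
We make these negligible by slowing the machine down by a factor $K$ {\sl without
enlarging the alphabet on which they run.}

\begin{demo}
Let $(c_n)$ be counted in time $n/\log^3n$ by $V$, with constant $C$, and let
$h>0$ satisfy $\sum c_ne^{-nh}=1$. Let $K\geq1$ be an integer, to be chosen later,
and let $n_*$ be large in terms of $K$.

\medbreak\noindent{\sl The blocks.}
For $n\geq n_*$ put $\ell=\ell(n)$ and write $n=2Km+\rho$ with $0\leq\rho<2K$. Let
$k=k(n)$ be the least integer $\geq2Cn/\ell^3$ such that $\ell+1$ divides
$m-k-\ell$, and let $N=N(n)$ be the quotient. Thus
\begin{equation}\label{eq-time}
 n=K\bigl(2k+(2\ell+2)N+2\ell\bigr)+\rho .
\end{equation}
As $n\to\infty$ we have $k\sim2Cn/\ell^3$ and $N\sim n/(2K\ell)$. In particular
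$1\leq N<2^\ell$. Let $\nu$ be $N$ written with $\ell$ bits, least significant bit
first. If $V$ accepts $\bin(n)\diamond y$, define the \new{block}
$$
 B(n,y)\ =\ {\vdash}\ \nu\diamond\bin(n)\diamond y\ \square^{\,j}\bullet 0^{\ell-2}\ {\dashv}\,,
$$
where $\square$ is the blank of $V$ and $j$ is chosen so that the length is $k$.
Number the cells from $1$ to $k$. The symbol $\bullet$ is in cell $k-\ell+1$. For
$n_*$ large we have $j\geq0$, and the computation of $V$ fits to the left of
$\bullet$.

Call a word \new{well formed} if it reads
${\vdash}\,\nu\diamond\bin(n)\diamond y\,\square^j\bullet0^i\,{\dashv}$ with
$n\geq n_*$, $i,j\geq0$, and arbitrary binary words $\nu,y$ with $|\nu|\geq2$. A
finite automaton recognizes these words and computes $\rho$.

\medbreak\noindent{\sl The checker.}
Let $U$ be the following one-tape machine. It starts on cell $2$ of a well formed
word, and its head stays between $\vdash$ and $\bullet$, both included. It tests
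that $|\nu|=\ell(n)$, computes $k(n)$ and $N(n)$ by binary arithmetic, and tests
that $\nu$ represents $N(n)$. It measures the position of $\bullet$ with a moving
binary counter and tests that it is $k(n)-\ell(n)+1$. It then runs $V$ on
$\bin(n)\diamond y$. If all tests succeed and $V$ accepts, $U$ goes to $\bullet$
and stays there forever in an accepting state. If a test fails or $U$ runs out of
room, it never accepts.

On a block, $U$ accepts within $O(k\log k)+\ell^{O(1)}=O(n/\ell^2)$ steps. This is
at most $N$ when $n_*$ is large. The number $K$ enters only through a division by
$2K$, which is done in the finite control. So the alphabet of $U$ depends neither
on $K$ nor on $n_*$.

\medbreak\noindent{\sl The fast machine.}
We define a machine $M_0$ with a \new{home state} $o$ and a \new{sink}, which is a
state that never changes, writes or moves. Every failed test and every transition
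not specified below leads to the sink. From state $o$, on a cell which we number
$1$, $M_0$ goes through three phases.
\begin{enumerate}
\item It moves right as far as $\dashv$, testing that it reads a well formed
word, and returns to cell $2$. On the way it computes $\rho$ and copies $\nu$,
with its ends marked, to a second track of the same cells. This copy is the
\new{clock}. For a word of length $k$ this takes $2k-3$ moves. We add idle steps
to get exactly $2k$ steps.
\item It performs rounds until the clock shows $0$. At the start of a round, the
head, the simulated head of $U$ and the left end of the clock are in the same
cell. The round executes one step of $U$ on the first track. Then, in one trip to
the right end of the clock and back, it subtracts $1$ from the clock and shifts it
as the head of $U$ has moved. If the clock has length $\ell$, this takes $2\ell$
or $2\ell+1$ steps according to the move of $U$. We add idle steps to get exactly
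$2\ell+2$. If the clock is $0$ initially, or would have to pass beyond $\dashv$,
$M_0$ enters the sink.
\item It tests that $U$ is in its accepting state, moves to the right end of the
clock, tests that this cell holds $\dashv$, and moves one cell further, entering
state $o$. These $\ell$ moves are made at half speed, in $2\ell$ steps.
\end{enumerate}
The last test forces $i=\ell-2$. Hence, whatever the tape, $M_0$ comes back to $o$
if and only if a block begins at cell $1$. In that case it reads the whole block,
leaves it only at the last step, and takes $2k+(2\ell+2)N+2\ell$ steps.

The alphabet $A_0$ of $M_0$ depends neither on $K$ nor on $n_*$. We now fix $K$ so
that
\begin{equation}\label{eq-K}
 \frac1K\log\#A_0<h,
\end{equation}
and then we fix $n_*$.

\medbreak\noindent{\sl The machine $M$.}
Replace each step of $M_0$ by $K-1$ idle steps followed by that step, using new
intermediate states. Insert $\rho$ further idle steps at the end of phase 1. By
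(\ref{eq-time}), the block $B(n,y)$ now takes exactly $n$ steps.

For each $n<n_*$, add $c_n$ \new{extra letters} to the alphabet. On reading one of
them in state $o$, the machine makes $n-1$ idle steps and then moves right into
state $o$. It counts these steps with new waiting states, which ignore the tape.
In all the remaining states, an extra letter sends the machine to the sink without
moving. This defines $M$.

\medbreak\noindent{\sl The entropy.}
Call \new{passage} a trace which begins in state $o$, contains no other occurrence
of $o$, and whose last step leads to $o$. Passages correspond bijectively to blocks
and extra letters, so exactly $c_n$ of them have length $n$. Any concatenation of
passages is a trace, as one sees by writing the blocks and extra letters side by
side. It splits uniquely into passages. The generating series of these
concatenations is therefore
$$
 P(z)=\sum_{j\geq0}\Bigl(\sum_{n\geq1}c_nz^n\Bigr)^j .
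$$
It converges for $0\leq z<e^{-h}$ and diverges at $e^{-h}$. Hence $h(M)\geq h$.

Now consider a trace of length $n$ in which $o$ does not occur. If it contains a
waiting state, it visits one cell. Otherwise its moves are at least $K$ steps
apart, so it visits at most $2+n/K$ cells, and only the last cell discovered can
hold an extra letter. By Lemma \ref{lem-range} there are $O((\#A_0)^{n/K})$ such
traces. By (\ref{eq-K}), their generating series $G(z)$, in which we include the
empty trace, converges at $e^{-h}$.

Cutting an arbitrary trace at the first and the last occurrence of $o$ gives
$$
 \sum_{n\geq0}\#\LL(M,n)z^n\leq G(z)+G(z)\,P(z)\,(\#A)z\,G(z),
$$
where $A$ is the alphabet of $M$. The right side is finite for $0\leq z<e^{-h}$.
Hence $h(M)\leq h$.
\end{demo}

\section{Proofs of basic properties}\label{sec-basic}

\begin{demof}{Lemma \ref{lem-range}}
The beginning of a trace determines the next state and the next position. If that
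cell has already been visited, it also determines the letter found there. If not,
this letter is the next one on the list. For the bound, complete each list
arbitrarily to length $R$.
\end{demof}

\begin{demof}{Lemma \ref{lem-top}}
Partition the configurations according to the state and the letters within
distance $r$ of the heads. The diameters of these partitions tend to $0$. For
$r=0$ the itineraries are the traces. For general $r$, an itinerary of length $n$
is determined by the trace and, on each tape, the letters of the $2r$ cells next to
the visited interval. So all the partitions have growth rate $h(M)$, which is
therefore the entropy of the moving tape map.

Clearly $h_{\rm top}(\Sigma(M))\leq h(M)$. Let $W_k$ be the number of words of
length $k$ occurring in $\Sigma(M)$. By compactness there is $m$ such that every
subword of length $k$ of a trace, at distance at least $m$ from both ends, occurs
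in $\Sigma(M)$. Hence $\#\LL(M,n)=O(W_k^{n/k})$ for fixed $k$. This gives the
opposite inequality.

Finally, $\#\LL(M,n)$ is computable and submultiplicative, so that
$h(M)=\inf_n\frac1n\log\#\LL(M,n)$ is right-computable.
\end{demof}

\section{Embedding into a Markov shift}\label{sec-graph}

Until the appendix, $M$ is an arbitrary one-tape machine. The edges of our graph
are the possible histories of a cell which the head first reaches from the left
and finally leaves to the right.

\begin{defi}
A \new{column} is a nonempty word $e=s_1\dots s_m$, with $s_j=(q_j,a_j)\in Q\times A$,
such that $d(s_m)=1$ and, for $j<m$,
$$
 a_{j+1}=a'(s_j),\qquad\text{and}\qquad q_{j+1}=q'(s_j)\ \text{ if } d(s_j)=0 .
$$
Its duration is $\tau(e)=m$ and its \new{label} is $a_1$.
\end{defi}

If $d(s_j)=-1$, we call $s_j$ an \new{exit} to the left, with state $q'(s_j)$, and
we call $s_{j+1}$ an \new{entry} from the left, with state $q_{j+1}$. We also count
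$s_1$ as an entry from the left, with state $q_1$. If $d(s_j)=1$, then $s_j$ is an
exit to the right and, if $j<m$, $s_{j+1}$ is an entry from the right. Their states
are defined in the same way.

Let $\partial_-e\in Q^*$ list the states of the entries and exits on the left, in
chronological order: entry, exit, \dots, entry. Let $\partial_+e$ list those on the
right: exit, entry, \dots, exit. Both words have odd length.

\begin{defi}
The \new{crossing graph} $\GG(M)$ has as vertices the words of odd length over $Q$.
Each column $e$ is an edge from $\partial_-e$ to $\partial_+e$. The \new{rank} of a
vertex $v$ is $r(v)=(|v|+1)/2$.
\end{defi}

This differs from the graph of \cite{Jeandel} in that we keep only the words of odd
length and weight an edge by the exact number of visits. Since $e$ has
$r(\partial_-e)$ entries from the left,
\begin{equation}\label{eq-rank}
 \tau(e)\geq r(\partial_-e).
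\end{equation}

Let $u,v$ be vertices and let $w\in A^k$ with $k\geq1$. The \new{run} $(u,w,v)$ is
the following process. Write $w$ in cells $1,\dots,k$ and start $M$ on cell $1$ in
state $u_1$.
\begin{itemize}
\item When the head leaves cell $1$ to the left for the $j$-th time, we require
that $2j<|u|$ and that the new state be $u_{2j}$. We put the head back on cell $1$
in state $u_{2j+1}$.
\item When it leaves cell $k$ to the right for the $j$-th time, we require that the
new state be $v_{2j-1}$. If $2j-1=|v|$, the run stops. Otherwise we put the head
back on cell $k$ in state $v_{2j}$.
\end{itemize}
Putting the head back does not count as a step. The run \new{succeeds} if no
requirement fails and it stops after using all of $u$.

\begin{lem}\label{lem-run}
There is a path $e_1\dots e_k$ from $u$ to $v$ whose labels spell $w$ if and only
if the run $(u,w,v)$ succeeds. In that case $e_i$ is the sequence of the visits of
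the run to cell $i$. In particular the path is unique, and its duration is the
number of steps of the run.
\end{lem}

\begin{demo}
If the run succeeds, each cell is first entered from the left and finally left to
the right. Its visits form a column, and these columns form a path from $u$ to $v$.

Conversely, let $e_1\dots e_k$ be such a path. We show by induction on time that no
requirement fails and that the visits made to each cell $i$ form a prefix of $e_i$.
This holds for the first visit. It is preserved after a step with $d=0$, by the
definition of a column.

Suppose that the head passes from cell $i$ to cell $i+1$ for the $j$-th time. Its
state is letter number $2j-1$ of $\partial_+e_i=\partial_-e_{i+1}$. The prefix of
$e_{i+1}$ used so far is empty if $j=1$, and otherwise ends with the $(j-1)$-th exit
to the left. So the next term of $e_{i+1}$ is its $j$-th entry from the left. It has
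the correct state, and its letter is the current content of the cell.

Suppose that the head passes from cell $i+1$ to cell $i$ for the $j$-th time. Its
state is letter number $2j$ of the same word. The prefix of $e_i$ used so far ends
with the $j$-th exit to the right. Since $\partial_+e_i$ has a letter number $2j$,
this exit is followed in $e_i$ by an entry from the right, again with the correct
state and letter. The two ends of the segment are treated likewise, using
$\partial_-e_1=u$ and $\partial_+e_k=v$. This completes the induction.

The columns are finite, so the run stops. At that moment the last exit of $e_k$ has
been made, so $e_k$ is exhausted. If $e_{i+1}$ is exhausted, all its entries from
the left have been made, hence all the exits of $e_i$ to the right. The last of
these is the last term of $e_i$. By descending induction all the columns are
exhausted, and the run succeeds.
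\end{demo}

\begin{lem}\label{lem-comp}
Every component of $\GG(M)$ has entropy at most $h(M)$.
\end{lem}

\begin{demo}
In the run of a loop of duration $n$ at $v$, the head is put back $|v|-1$ times.
This cuts the run into $|v|$ traces of total length $n$. These traces determine the
positions of the head, hence the loop. Given $\eps>0$, choose $C_\eps$ with
$\#\LL(M,j)\leq C_\eps e^{(h(M)+\eps)j}$ for all $j$. Then
$\lambda_n(v)\leq(nC_\eps)^{|v|}e^{(h(M)+\eps)n}$.
\end{demo}

\subsection*{The embedding}

For $x\in\Sigma(M)$ normalize the positions by $p_0=0$. Let $\Sigma_+(M)$ be the
set of $x$ such that $p_t\to+\infty$ as $t\to+\infty$ and $p_t\to-\infty$ as
$t\to-\infty$.

\begin{prop}\label{prop-embed}
There is a Borel injection $\iota:\Sigma_+(M)\to\Sigma(\GG(M))$ which commutes with
the shifts.
\end{prop}

\begin{demo}
Let $x\in\Sigma_+(M)$. The visits to cell $i$ form a column $e_i$, and
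$(e_i)_{i\in\Z}$ is a path. Let $\alpha_i$ be the time of the first visit to cell
$i$, and put
$$
 \beta_i=\#\{t>\alpha_i:p_t<i\}<\infty,\qquad t_i=\alpha_i+\beta_i .
$$
For $s<\alpha_i$ we have $\#\{t\geq s:p_t<i\}=t_i-s$. Comparing $i$ with $i+1$ gives
$t_{i+1}-t_i=\tau(e_i)$. So we can define
$$
 \iota(x)_{t_i+j}=(e_i,j)\qquad(i\in\Z,\ 0\leq j<\tau(e_i)).
$$
This map is Borel. Shifting $x$ renumbers the cells and lowers the time $t_i$
attached to each cell by $1$. Hence $\iota$ commutes with the shifts.

From $\iota(x)$ we read the pairs $(e_i,t_i)$, up to a translation of the index. The
visits of $x$ to the cells $i,\dots,j$, taken in chronological order, form the run
of the path $e_i\dots e_j$. So the path determines the chronological order of all
the visits, and in particular the numbers $\beta_i$. The equality
$\alpha_i=t_i-\beta_i$ then fixes the time of every visit. Thus $\iota(x)$
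determines $x$.
\end{demo}

\section{Control of the part without drift}\label{sec-drift}

Let $\bar M$ be the machine obtained by replacing $d$ with $-d$. It has the same
traces as $M$. Let $\Sigma_*$ be the union of the disjoint sets $\Sigma_+(M)$ and
$\Sigma_+(\bar M)$.

\begin{prop}\label{prop-drift}
An ergodic measure $\mu$ on $\Sigma(M)$ with $\mu(\Sigma_*)=0$ has entropy zero.
\end{prop}

\begin{demo}
Let $D=\int d(x_0)\,d\mu$. By the ergodic theorem, $p_t/t\to D$ almost everywhere as
$t\to\pm\infty$. If $D\neq0$ then $\mu(\Sigma_*)=1$. So $D=0$.

Fix $\eps>0$. For large $n$, the set of $x$ which visit at most $\eps n$ cells at
times $0,\dots,n-1$ has measure more than $1/2$. By Lemma \ref{lem-range} it is
covered by $\#Q\cdot(\#A)^{\eps n}$ cylinders of length $n$. The
Shannon--McMillan--Breiman theorem gives $h(\mu)\leq\eps\log\#A$.
\end{demo}

\section{Entropy at infinity}\label{sec-infty}

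We use two techniques from the theory of Markov diagrams. Following Buzzi
\cite{QFT}, we bound the entropy of the paths which avoid a large finite set of
vertices, and deduce that only finitely many components matter. As in Hofbauer and
Keller \cite{HK} and in \cite{QFT}, we then collect these paths into a finite matrix
of power series.

For $L\geq1$, call \new{$L$-excursion} a path with at least one edge whose
intermediate vertices all have rank greater than $L$.

\begin{prop}\label{prop-infty}
An $L$-excursion of duration $n$ has at most $1+n/L$ edges. At most
$n\,(\#A)^{1+n/L}$ of them join two given vertices.
\end{prop}

\begin{demo}
By (\ref{eq-rank}), every edge but the first has duration greater than $L$. This
gives the first claim. By Lemma \ref{lem-run}, at most $(\#A)^k$ paths with $k$ edges
join two given vertices. We sum over $1\leq k\leq\min(n,1+n/L)$.
\end{demo}

\begin{prop}\label{prop-spr}
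Let $v$ be a vertex of a component $\CC$ of $\GG(M)$ with $h(\CC)>0$. Let $F$ be the
generating series of the first-return loops at $v$, counted by duration, and let
$z_0=e^{-h(\CC)}$. Then $F$ converges beyond $z_0$, and $F(z_0)=1$.
\end{prop}

\begin{demo}
For $z\geq0$ we have $\sum_{n\geq0}\lambda_n(v)z^n=\sum_{j\geq0}F(z)^j$ in
$[0,\infty]$. Hence $F(z)<1$ for $z<z_0$ and $F(z)\geq1$ for $z>z_0$. By monotone
convergence, $F(z_0)\leq1$. It suffices to show that $F$ is finite somewhere beyond
$z_0$, because $F$ is then continuous at $z_0$.

Choose $L\geq r(v)$ with $(\#A)^{-1/L}>z_0$. Let $W$ be the finite set of the vertices
of $\CC$, other than $v$, with rank at most $L$. For $u,u'\in W\cup\{v\}$, let
$E_{uu'}(z)$ be the generating series of the $L$-excursions from $u$ to $u'$. By
Proposition \ref{prop-infty}, these series converge for $|z|<(\#A)^{-1/L}$. Cutting a
first-return loop at its passages through $W$ gives, in block notation,
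\begin{equation}\label{eq-block}
 F(z)=E_{vv}(z)+\sum_{j\geq0}E_{vW}(z)\,E_{WW}(z)^j\,E_{Wv}(z).
\end{equation}
If $W$ is empty we are done. Otherwise let $u,u'\in W$. There are paths from $v$ to $u$
and from $u'$ to $v$ which do not have $v$ as an intermediate vertex. Attach them to
the paths from $u$ to $u'$ which avoid $v$. Since $F(z_0)<\infty$, we find that
$\sum_j(E_{WW}(z_0)^j)_{uu'}<\infty$. So the finite matrix $E_{WW}(z_0)$ has spectral
radius less than $1$. This persists for $z$ slightly larger than $z_0$, and
(\ref{eq-block}) is then finite.
\end{demo}

\section{Proof of the Theorems}\label{sec-theos}

\subsection{Structure theorem}

Let $\GG$ be the disjoint union of $\GG(M)$ and $\GG(\bar M)$. Proposition
\ref{prop-embed}, applied to $M$ and to $\bar M$, defines $\iota$ on $\Sigma_*$.
Assertions 1, 2 and 4 of Theorem \ref{theo-struc} are Proposition \ref{prop-drift},
Lemma \ref{lem-comp} and Proposition \ref{prop-spr}.

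If a component has no vertex of rank at most $L$, all its loops are $L$-excursions.
Its entropy is then at most $(\log\#A)/L$ by Proposition \ref{prop-infty}. Only
finitely many vertices have rank at most $L$, so assertion 3 follows.
\hfill$\square$

\begin{demof}{Corollary \ref{coro-mme}}
We use Gurevich's theorems \cite{Gurevich} (see also \cite[Ch.~7]{Kitchens}). On the
Markov shift of a component $\CC$ of finite entropy, every invariant probability
measure has entropy at most $h(\CC)$. At most one has entropy equal to $h(\CC)$, and it
is a Markov measure. Such a measure is isomorphic to the product of a Bernoulli shift
and a finite cyclic permutation (see \cite{Sarig}).

Let $\mu$ be an ergodic measure of maximal entropy on $\Sigma(M)$. Its entropy is
$h(M)>0$ by Lemma \ref{lem-top}, so it is carried by $\Sigma_*$. As $\iota$ is a Borel
injection, $\iota_*\mu$ is isomorphic to $\mu$ and determines it. By ergodicity and
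recurrence, $\iota_*\mu$ is carried by the paths of one component $\CC$. Then
$$
 h(M)=h(\iota_*\mu)\leq h(\CC)\leq h(M).
$$
Thus $\iota_*\mu$ is the measure of maximal entropy of one of the finitely many
components with entropy $h(M)$.
\end{demof}

\subsection{Main theorem}

The first inclusion of Theorem \ref{theo-main} is Proposition \ref{prop-real}.

For the second, let $h(M)>0$. Being a subshift, $\Sigma(M)$ has an ergodic measure of
maximal entropy. The preceding proof then gives a component $\CC$ with $h(\CC)=h(M)$.
Exchanging $M$ and $\bar M$ if necessary, we assume that $\CC\subset\GG(M)$. Fix a
vertex $v$ of $\CC$ and let $c_n$ count the first-return loops of duration $n$ at $v$.
By Theorem \ref{theo-struc},
$$
 \sum_{n\geq1}c_ne^{-nh(M)}=1 .
$$
By Lemma \ref{lem-run}, $c_n$ is the number of nonempty words $w$ such that:
\begin{itemize}
\item the run $(v,w,v)$ succeeds in exactly $n$ steps;
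\item at no boundary between two cells of $w$ is the sequence of crossing states
equal to $v$.
\end{itemize}
Such a word has length at most $n$. Code its letters by binary words of a fixed
length.

A verifier, holding $v$ in its finite control, simulates the run. It carries along a
binary counter which starts at $n$ and is decreased at each step. This costs
$O(\log n)$ per simulated step. Next to each letter it records the first $|v|+1$
crossing states of the boundary to its right, which takes bounded space. One final
sweep tests the second condition. Accepted inputs take time $O(n\log n)$, so
$h(M)\in\EE(n\log n)$. \hfill$\square$

\subsection{Complexity}

Assertion 2 of Theorem \ref{theo-complexity} follows from Lemma \ref{lem-hard} and
Theorem \ref{theo-main}. For assertion 1 we may assume $h(M)>0$. We keep $v$ and $c_n$
as above, and put $F(z)=\sum c_nz^n$ and $z_0=e^{-h(M)}$.

By Theorem \ref{theo-struc} there are rationals $z_2>z_1>z_0$ with $F(z_2)<\infty$. Let
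$F_t(z)=\sum_{n\leq t}c_nz^n$. On $[0,z_1]$ we have $0\leq F-F_t\leq F(z_2)(z_1/z_2)^t$.
For large $t$, the positive root $\zeta_t$ of $F_t=1$ therefore lies in $[z_0,z_1]$. By
convexity,
$$
 F'(z_0)(\zeta_t-z_0)\leq F(\zeta_t)-F(z_0)=F(\zeta_t)-F_t(\zeta_t)
 \leq F(z_2)(z_1/z_2)^t .
$$
So $m$ digits of $h(M)$ are obtained in polynomial time from $c_1,\dots,c_t$ with
$t=O(m)$, by bisection followed by the computation of a logarithm. The function
$n\mapsto c_n$ is in $\sP$, as one sees by padding the codes of the words $w$ to a
common length. This proves the oracle bound.

It remains to compute $c_1,\dots,c_t$ in time $2^{O(\sqrt t)}$. Take
$L=\max(r(v),\lceil\sqrt t\,\rceil)$. Formula (\ref{eq-block}) remains true, as an
identity of formal series, if $W$ consists of all the vertices of $\GG(M)$ other than
$v$ with rank at most $L$. There are $2^{O(\sqrt t)}$ of them. By Proposition
\ref{prop-infty} and Lemma \ref{lem-run}, we obtain all the series $E_{uu'}$ modulo
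$z^{t+1}$ by trying, for $t$ steps, each run $(u,w,u')$ with $|w|\leq1+\sqrt t$. These
series have no constant term. So $O(t)$ products of matrices of size $2^{O(\sqrt t)}$
give $F$ modulo $z^{t+1}$. \hfill$\square$

\section*{Appendix: two tapes}

\begin{demof}{Theorem \ref{theo-two}}
Entropies are right-computable by Lemma \ref{lem-top}, and a machine which never moves
has entropy $0$. Let $h>0$ be right-computable. The first tape of our machine will hold
a binary counter, and one new letter of the second tape will be read at each increment.
We adjust the mean duration of an increment.

\medbreak\noindent{\sl The durations.}
Let $\theta_0=\sum_{j\geq1}2j\,2^{\lfloor j/2\rfloor}2^{-j}$, a computable number. Choose
an integer $b\geq2$ such that $\theta:=(\log b)/h>\theta_0$. Then $\theta-\theta_0$ is the
limit of a computable strictly increasing sequence of dyadic rationals starting at $0$.
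Expanding the increments, we get
$$
 \theta-\theta_0=\sum_{i\geq1}2^{-\gamma_i}
$$
for a computable sequence of integers $\gamma_i\geq0$. Fix a program which prints these
integers in turn and finishes printing $\gamma_i$ at time $T_i$. We arrange that $(T_i)$
is strictly increasing and that $T_i\geq\max(\gamma_i,3)$. Put
$$
 R_j=2^{\lfloor j/2\rfloor}+2^{\,j-\gamma_i-T_i-1}\quad\text{if } j=2^{T_i},
 \qquad R_j=2^{\lfloor j/2\rfloor}\quad\text{for all other } j\geq1 .
$$
These are integers with $1\leq R_j<2^j$, and
\begin{equation}\label{eq-theta}
 \sum_{j\geq1}2jR_j\,2^{-j}=\theta .
\end{equation}
To find $R_j$ it is enough to run the program for $\log_2j$ steps. So a fixed one-tape
machine, given $j$ blank cells with marked ends, writes $R_j$ in binary within these
cells, in time polynomial in $j$. This time is less than $2^{\lfloor j/2\rfloor}-1$ for
all $j\geq j_0$, say.

\medbreak\noindent{\sl The machine.}
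We first define a one-tape machine $M_1$ with a home state $o$. Each cell holds a counter
bit and some work tracks. From state $o$ on cell $0$, the machine performs a \new{stage}.
It moves right to the first cell $j\geq1$ whose counter bit is $0$. It sets this bit to $1$
and those of cells $1,\dots,j-1$ to $0$. On the way it erases the work tracks of cells
$1,\dots,j$ and marks cells $1$ and $j$. It then returns to cell $0$.

It repeats the round trip between cells $0$ and $j$ until it has made $R_j$ trips in all,
and ends on cell $0$ in state $o$. For $j<j_0$ the trips are counted in the finite control.
For $j\geq j_0$ they are counted in binary on a work track, and each trip after the first
also simulates one step of the computation of $R_j$. Once that computation is over, the two
numbers are compared during each trip.

Thus, on any tape, a stage either never ends, or has a \new{width} $j$ and takes exactly
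$2jR_j$ steps. Unspecified transitions lead to a sink.

Let $A_1$ be the alphabet of $M_1$ and choose $K$ with $(\log\#A_1)/K<h$. The machine $M$
runs $M_1$ on its first tape, slowed down by the factor $K$ as in Proposition
\ref{prop-real}. Its second tape has an alphabet of $b^K$ letters, is never modified, and
does not influence the control. The second head moves right at the steps made in state $o$,
and otherwise stays still.

\medbreak\noindent{\sl Lower bound.}
Start in state $o$ with all counter bits equal to $0$. Among the first $2^J-1$ stages,
$2^{J-j}$ have width $j$, for $1\leq j\leq J$. By (\ref{eq-theta}) they take at most
$K2^J\theta$ steps. During them the second head reads at least $2^J-1$ arbitrary letters.
Hence $h(M)\geq(\log b)/\theta=h$.

\medbreak\noindent{\sl Upper bound.}
Consider a trace of length $n$ made of $m$ complete stages. At least
$\lfloor m2^{-j}\rfloor$ of them have width $j$, because the first $j$ counter bits run
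cyclically through their $2^j$ values. Given $0<\eps<\theta$, truncating
(\ref{eq-theta}) yields
$$
 n\geq Km(\theta-\eps)-C_\eps .
$$
All the widths are $O(\log n)$, since $R_j\geq2^{\lfloor j/2\rfloor}$. By Lemma
\ref{lem-range}, there are $n^{O(1)}$ possibilities for the states and the letters read on
the first tape. For each of them there are at most $b^{K(m+1)}$ possibilities on the second
tape. So the number of these traces grows at rate at most $(\log b)/(\theta-\eps)$.

In a trace of length $n$ without the state $o$, the first head visits at most $2+n/K$ cells
and the second head visits one. There are $O((\#A_1)^{n/K})=O(e^{hn})$ such traces. Cutting
an arbitrary trace at the first and the last occurrence of $o$, we obtain
$h(M)\leq(\log b)/(\theta-\eps)$. Letting $\eps\to0$ gives $h(M)\leq h$.
\end{demof}

\end{document}
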